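\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\sD}{\mathsf D}
\newcommand{\me}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[The kinetic equation for Rossby and drift waves]{Sharp local well-posedness of the wave kinetic equation for Rossby and drift waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local well-posedness for the three-wave kinetic equation associated with the Charney--Hasegawa--Mima equation. We use the exact collision kernel, with no cutoff near zonal modes, and allow finite or infinite deformation radius. Every nonnegative measurable enstrophy spectrum bounded by $C\la k^{-s}$, with $s>3$, generates a unique local solution. The solution keeps its decay exponent, depends continuously on the data, and conserves energy and enstrophy.

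The exponent $3$ is sharp. For $s<3$ we prove norm inflation from smooth compactly supported data, caused by the decay instability of resonant triads. To reach this threshold we use the dissipation created by the scattering of short waves on nearly zonal flows, both in the a priori bounds and in the proof of uniqueness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rossby waves in a rotating fluid and drift waves in a magnetized plasma obey the same nonlinear equation. When the waves are weak and random, their spectrum is expected to follow a three-wave kinetic equation, which dates from the 1960s and underlies the cascade theory of zonal jets. To our knowledge, no existence or uniqueness theorem was available for this equation, even for smooth compactly supported spectra. In this paper we solve its local Cauchy problem and determine the decay exponent that the initial spectrum must have.

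We begin with the underlying model. The Charney--Hasegawa--Mima equation \cite{Ch,HM} for a stream function $\psi(t,x,y)$ is
\begin{equation}\label{CHM}
\partial_t(\Delta-F)\psi+\beta\partial_x\psi+\partial_x\psi\,\partial_y\Delta\psi-\partial_y\psi\,\partial_x\Delta\psi=0,
\end{equation}
where $F^{-1/2}\in(0,\infty]$ is the deformation radius. After rescaling, $\beta=1$ and $F\in\{0,1\}$. For $k=(k_x,k_y)\in\R^2$ let
\[
\lambda_k:=(F+|k|^2)^{1/2},\qquad \omega(k):=k_x/\lambda_k^2 .
\]
Up to a sign, $\omega$ is the dispersion relation. A \emph{triad} is a triple $(k,p,q)$ with $k+p+q=0$. It is \emph{resonant} if $\Omega:=\omega(k)+\omega(p)+\omega(q)$ vanishes. Its interaction coefficients are
\begin{equation}\label{coef}
c_k:=(p\wedge q)(\lambda_p^{-2}-\lambda_q^{-2}),\quad
c_p:=(p\wedge q)(\lambda_q^{-2}-\lambda_k^{-2}),\quad
c_q:=(p\wedge q)(\lambda_k^{-2}-\lambda_p^{-2}).
\end{equation}
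The wave kinetic equation (WKE) for the enstrophy spectrum $f(t,k)\geq0$ is
\begin{equation}\label{WKE}
\partial_tf=\cQ(f),\qquad
\cQ(f)(k):=\frac12\int_{\R^2}c_k\big(c_kf_pf_q+c_pf_qf_k+c_qf_kf_p\big)\,\delta(\Omega)\,dq,
\end{equation}
where $p=-k-q$ and $f_k=f(t,k)$. The energy spectrum is $f/\lambda_k^2$ and the wave action is $f/|k_x|$. We recall the formal derivation in Appendix \ref{secderiv}; see also \cite{CNQ}.

\subsection{Main result on well-posedness}

We use the spaces
\[
X_s:=\big\{f:\ \|f\|_s:=\|\la k^sf\|_{L^\infty(\R^2)}<\infty\big\},\qquad
X_{s-}:=\bigcap_{\tau<s}X_\tau ,
\]
the second with its Fr\'echet topology. A \emph{bounded solution} on $[0,T]$ is a nonnegative function $f\in L^\infty([0,T]\times\R^2)$ such that
\[
f(t,k)=f_0(k)+\int_0^t\cQ(f(t'))(k)\,dt'\qquad\text{for a.e. }k\text{ and all }t\in[0,T].
\]
The collision integral converges for such $f$ whenever $k_x\neq0$, by Lemmas \ref{lemcurve} and \ref{lemkernel}. We call the solution \emph{strong} if $\sup_t\|f(t)\|_\sigma<\infty$ for some $\sigma>3$.

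\begin{theorem}\label{Main1}
Let $F\in\{0,1\}$, $3<s_0<s\leq\infty$ and $A>0$, and let
\[
\mathcal B:=\{f_0\in X_{s-}:\ f_0\geq0,\ \|f_0\|_{s_0}\leq A\}.
\]
There is $c>0$, depending only on $s_0$, such that the following hold with $T:=c/A$.

(i) (Existence and uniqueness) For every $f_0\in\mathcal B$ the equation \eqref{WKE} has a unique strong solution $f$ on $[0,T]$ with $f(0)=f_0$. It belongs to $C([0,T];X_{s-})$, and
\begin{equation}\label{tame}
\sup_{t\in[0,T]}\|f(t)\|_\tau\lesssim_{\tau,\tau',s_0}\|f_0\|_{\tau'}\qquad\text{for }0<\tau<\tau'<s .
\end{equation}

(ii) (Continuity of the flow) The map $f_0\mapsto f$ is continuous from $\mathcal B\subset X_{s-}$ to $C([0,T];X_{s-})$. Any two of these solutions satisfy
\begin{equation}\label{stab}
\sup_{t\in[0,T]}\|f(t)-\wt f(t)\|_{L^2}\lesssim_{A,s_0}\big\|\lambda_k^{-3/2}\big(f_0^{1/2}-\wt f_0^{\,1/2}\big)\big\|_{L^2}.
\end{equation}

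(iii) (Conservation laws) Let $\Phi$ be measurable, with $\Phi(k)+\Phi(p)+\Phi(q)=0$ on resonant triads and $|\Phi(k)|\lesssim|k_x|(1+|k|^{-3})$. Then
\[
\int_{\R^2}\big(f(t,k)-f_0(k)\big)\frac{\Phi(k)}{k_x}\,dk=0\qquad\text{for }t\in[0,T].
\]
\end{theorem}

The choices $\Phi=k_x$ and $\Phi=\omega$ give enstrophy and energy. For $F=1$, part (iii) also covers the extra invariant of Balk \cite{Balk},
\[
\Phi(k)=\arctan\frac{k_y+\sqrt3k_x}{|k|^2}-\arctan\frac{k_y-\sqrt3k_x}{|k|^2}.
\]
Physical spectra are even in $k$. We do not need this property, which is propagated by uniqueness.

\subsection{Main result on ill-posedness}

When $F=0$ the equation is invariant under $f\mapsto\rho^3f(t,\rho k)$, so $s=3$ is the scaling exponent. It is the true threshold for both values of $F$.

\begin{theorem}\label{Main2} (Norm inflation)
Let $F\in\{0,1\}$, $0\leq s<3$ and $\epsilon\in(0,1)$. There is an even nonnegative $f_0\in C_c^\infty(\R^2)$ with $\|f_0\|_s\leq\epsilon$ for which no bounded solution on $[0,\epsilon]$ satisfies both
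\begin{equation}\label{noinfl}
\|f\|_{L^\infty([0,\epsilon]\times\R^2)}\leq1/\epsilon\qquad\text{and}\qquad\sup_{t\in[0,\epsilon]}\|f(t)\|_{L^1}\leq\|f_0\|_{L^1}.
\end{equation}
\end{theorem}

The second condition says that enstrophy is not created, and it holds for all strong solutions. So the strong solution with datum $f_0$ either ceases to exist by time $\epsilon$ or exceeds $1/\epsilon$. Letting $s\to3$ and $\epsilon\to0$ gives such data converging to zero in $X_{3-}$. Hence, among solutions that do not create enstrophy, \eqref{WKE} is locally well posed in $X_{s-}$ if and only if $s>3$.

For the one-dimensional energy spectrum the threshold is the tail $|k|^{-4}$. In particular, Theorem \ref{Main1} applies to the $|k|^{-5}$ tail of Rhines \cite{Rh}. We do not claim that the norm of $X_s$ itself is propagated, and we do not treat the Banach space $X_3$ or global existence.

\subsection{Rossby waves and wave turbulence}

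The kinetic description of Rossby waves goes back to Kenyon \cite{Ke} and to Longuet-Higgins and Gill \cite{LG}, who also described the resonant curves. Its Hamiltonian form is due to Zakharov and Piterbarg \cite{ZP}. Balk, Nazarenko and Zakharov argued that the energy transfer is dominated by nonlocal interactions with zonal flows \cite{BNZ1}, and found an additional invariant \cite{BNZ2,Balk} that directs the inverse cascade towards such flows. These works are formal. We refer to \cite{CNQ} for a survey.

\subsubsection{Wave kinetic equations}
Deng and Hani derived the WKE of the cubic Schr\"odinger equation at the kinetic time \cite{DH}, and then on the whole lifespan of the kinetic solution \cite{DH2}. Three-wave equations for models of Zakharov--Kuznetsov type are considered in \cite{ST,Ma}. Results of this kind take a solution of the kinetic equation as an input. Theorem \ref{Main1} provides one for \eqref{CHM}; the derivation itself is not addressed here.

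\subsubsection{Well-posedness of WKE}
For isotropic four-wave models whose collision operator is bounded, nearly critical or sharp results were proved by Germain, Ionescu and Tran \cite{GIT}, Ampatzoglou and L\'eger \cite{AL}, and Zhu \cite{Zhu}. The kernels that come from fluid equations grow too fast for this approach. Pan and Wu \cite{PW} constructed solutions for gravity water waves by splitting the collision operator into a dissipative and a bounded part, and Wang \cite{Wa} adapted their method to capillary waves. Deng, Ionescu and Pusateri \cite{DIP} proved well-posedness in weighted Sobolev spaces for gravity waves, and in weighted $L^\infty$ spaces for one-dimensional gravity-capillary waves. The two-dimensional results in these three papers assume decay well above the scaling exponent. For an anisotropic model, the internal waves of the 2D Boussinesq system, Xiang \cite{Xi} proved well-posedness with an angular cutoff that removes, in particular, the modes of zero frequency.

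Two features of \eqref{WKE} place it outside these results.
\begin{itemize}
\item The dispersion relation vanishes on the zonal axis $\{k_x=0\}$. A wave vector of length $N\gg1$ resonates with nearly zonal vectors of length one, at a rate of order $N^2$. These interactions cannot be cut off without removing the mechanism that the equation is meant to describe.
\item There is no rotation invariance, and no scaling invariance when $F=1$. The commuting vector fields used in \cite{DIP} are therefore unavailable.
\end{itemize}

\subsection{Main difficulties and ideas of the proof}

We use the splitting of \cite{PW}, in the form
\[
\cQ(f)=\cD_ff+\cG(f)+f\,\cA f .
\]
Here $\cD_g$ is the generator of a symmetric jump process. For $F=0$, even spectra and large $|k|$, it behaves heuristically like a multiple of
\begin{equation}\label{model}
h\longmapsto k_x^2\int_\R g(0,y)\big[h(k_x,k_y+y)-h(k_x,k_y)\big]\,dy ,
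\end{equation}
which is the interaction identified in \cite{BNZ1}. When $s>3$ the other two terms gain a small power of $\la k$.

\subsubsection{A priori bounds}
The commutator of $\cD_g$ with a weight loses one power of $|k|$. In weighted $L^r$ energies this loss disappears after symmetrization. This technique is used in \cite{PW,DIP}, and is related to the method of Davies \cite{Da} for heat kernels. In our case the constant grows with $r$, so we cannot let $r\to\infty$. Yet we need pointwise bounds, because collision integrals run over curves.

We show that two successive collisions map some $L^{r_0}$ into $L^\infty$, with a loss $\la k^M$. Iterating Duhamel's formula twice is familiar from the Boltzmann equation \cite{Guo}. We apply it to a high power $h^j$ of the solution, which reduces the loss to $\la k^{M/j}$. The gain in the other terms then absorbs it.

\subsubsection{Uniqueness}
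The difference of two solutions contains the term $\cD_{f-\wt f}f$, which also loses weights. We absorb it in the dissipation, at the price of dividing by $f+\wt f$ at the nearly zonal member of the triad. This leads us to estimate $(f^{1/2}-\wt f^{\,1/2})^2$ together with the $L^2$ norm of the difference. An exact identity, \eqref{identity} below, shows that the dangerous term in this second estimate is controlled by the same dissipation. No lower bound on the solutions is needed.

\subsubsection{Norm inflation}
The member of a resonant triad with the highest frequency amplifies the other two \cite{Ha}. We place a pump of height $K^{-s}$ along an arc of one resonant curve of size $K$. It produces the growth rate $K^{3-s}$ at one point, however thin the pump is. The estimate for two collisions shows that a thin pump is not depleted.

\subsection{Structure of the paper}
Section \ref{secop} contains the geometry of the resonances and the kernel bounds. In Section \ref{seclin} we estimate the evolution generated by $\cD_g$, and in Section \ref{secdiff} we compare two solutions. The two theorems are proved in Section \ref{secproofs}.

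\section{Analysis of the collision operator}\label{secop}

For a triad we denote by $N$ and $L$ the largest and the smallest of $|k|,|p|,|q|$. We set $\lambda_N:=(F+N^2)^{1/2}$, $\lambda_L:=(F+L^2)^{1/2}$, and
\[
c_*:=\max(|c_k|,|c_p|,|c_q|),\qquad x_*:=\max(|k_x|,|p_x|,|q_x|).
\]
Two members of a triad always have length at least $N/2$. Arc length is denoted by $\ell$.

Clearly $c_k+c_p+c_q=0$. On a resonant triad, $k/\lambda_k^2+p/\lambda_p^2+q/\lambda_q^2=(0,\Theta)$ for some real $\Theta$. Taking the wedge product with $k$, $p$ and $q$ gives the classical identity
\begin{equation}\label{Theta}
(c_k,c_p,c_q)=\Theta\,(k_x,p_x,q_x),\qquad|\Theta|\leq3/\lambda_L .
\end{equation}

\subsection{The resonant manifold}

Fix $k$ with $k_x\neq0$. The function $\Psi:=\lambda_k^2\lambda_p^2\lambda_q^2\,\Omega$ is a polynomial of degree four in $q$. Let $\Gamma_k$ be its zero set, and let $d\mu_k:=\delta(\Omega)\,dq$. When $F=0$ we disregard the two points of $\Gamma_k$ where $p$ or $q$ vanishes. We write
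\[
q=-k/2+z,\qquad p=-k/2-z,\qquad z=r(\cos\theta,\sin\theta).
\]

\begin{lemma}\label{lemcurve}
(i) The set $\Gamma_k$ is a closed curve $r=r(k,\theta)>0$, with $r$ real analytic in $(k,\theta)$. It contains $0$ and $-k$, and it is invariant under $q\mapsto p$. Its length inside any disc of radius $\rho$ is $\lesssim\rho$.

(ii) On $\Gamma_k$ we have $\nabla_q\Psi\neq0$ and, with $\varkappa:=\frac34|k|^2(F+|k|^2/4)$,
\begin{equation}\label{measure}
d\mu_k=\frac{\lambda_k^2\lambda_p^2\lambda_q^2\,r^2}{2|k_x|(r^4+\varkappa)}\,d\theta,\qquad
d\mu_k\lesssim\frac{\lambda_k\lambda_p^2\lambda_q^2}{|k|^2\,r}\,d\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=F+|k|^2/4+r^2$, so that $\lambda_p^2=a+k\cdot z$ and $\lambda_q^2=a-k\cdot z$. With $\xi:=(2\lambda_k^2,0)-k_xk$ we have
\begin{align*}
\Psi&=k_x\big(a^2-(k\cdot z)^2\big)-\lambda_k^2\big(k_xa-2z_x\,k\cdot z\big)\\
&=k_x\big(r^4+(F-|k|^2/2)r^2-\varkappa\big)+(k\cdot z)(\xi\cdot z).
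\end{align*}
Note that $|\xi|\geq\lambda_k^2$ and $k\cdot\xi=k_x(2F+|k|^2)$. Hence, for some angle $\theta_0=\theta_0(k)$,
\begin{equation}\label{Psi}
\Psi=k_x(r^4+2Fr^2-\varkappa)+\tfrac12|k||\xi|\,r^2\cos(2\theta-\theta_0).
\end{equation}
For fixed $\theta$, $\Psi/k_x$ is a monic quadratic in $r^2$ with negative constant term. It has exactly one positive root, which is simple. This gives the parametrization. The symmetry is clear, and substituting $z=k/2$ shows that $0\in\Gamma_k$. The length bound holds because each horizontal or vertical line meets $\Gamma_k$ in at most four points.

On $\Gamma_k$, \eqref{Psi} gives $r\partial_r\Psi=2k_x(r^4+\varkappa)$, which proves the first formula in \eqref{measure}. It also gives
\[
\tfrac12|k||\xi|r^2\leq|k_x|(r^4+2Fr^2+\varkappa)+\tfrac12|\partial_\theta\Psi| .
\]
Since $2Fr^2\leq F\varkappa^{-1/2}(r^4+\varkappa)$ and $F\varkappa^{-1/2}\lesssim\lambda_k/|k|$, the right-hand side is $\lesssim\lambda_k|k|^{-1}r|\nabla\Psi|$. Thus $|\nabla\Psi|\gtrsim|k|^2\lambda_kr$, which proves the second formula.
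\end{proof}

A dyadic decomposition gives the bound, used often below,
\begin{equation}\label{dyadic}
\int_{\Gamma_k\cap\{|q|\geq\rho\}}\la q^{-1-\alpha}\,d\ell\lesssim_\alpha\la\rho^{-\alpha},\qquad\alpha>0,\ \rho\geq0 .
\end{equation}

The measure $d\Lambda:=d\mu_k\,dk$ is carried by the resonant triads with $k_xp_xq_x\neq0$, where $\nabla\Omega\neq0$. Permutations of $(k,p,q)$ preserve $\Omega$ and the Lebesgue measure on the space of triads. Hence \emph{$\Lambda$ is invariant under permutations}, and $d\Lambda=d\mu_p\,dp=d\mu_q\,dq$. In particular, changing $f$ on a null set changes $\cQ(f)$ only on a null set.

\subsection{Kernel bounds}

We introduce two kernels,
\[
b:=\min(c_k^2,c_p^2)\,\one_{\{4|q|\leq N\}},\qquad
\me:=(p\wedge q)^2\frac{LN^3}{\lambda_N^6\lambda_L^2}.
\]
The first is symmetric in $k$ and $p$, and the second is invariant under all permutations. By \eqref{coef},
\begin{equation}\label{cstar}
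c_*\leq|p\wedge q|\,N^2\lambda_N^{-2}\lambda_L^{-2}.
\end{equation}
If $4L>N$, it follows that $c_*^2\lesssim\me$. Suppose instead that $4|q|\leq N$. Then $|k|,|p|\in[3N/4,N]$ and $||k|^2-|p|^2|\leq2LN$. So $|c_q|\lesssim|p\wedge q|LN\lambda_N^{-4}$, while $c_k$ and $c_p$ have opposite signs and are comparable to the right-hand side of \eqref{cstar}. Therefore
\begin{equation}\label{sep}
c_kc_p\leq0,\qquad b\approx c_*^2,\qquad|c_q|c_*\lesssim\me\qquad\text{if }4|q|\leq N .
\end{equation}

\begin{lemma}\label{lemkernel}
On the part of $\Gamma_k$ where $|q|\leq|p|$ we have
\begin{gather}
|c_k|c_*\,d\mu_k\lesssim\la Nx_*\,d\ell,\qquad\me\,d\mu_k\lesssim|q|^3|p|^{-1}\,d\ell,\label{K1}\\
c_*^2\,d\mu_k\lesssim\lambda_k^{-3}N^5\,d\ell\qquad\text{if }4|k|\leq N .\label{K2}
\end{gather}
Moreover,
\begin{equation}\label{K3}
\int_{4|k|\leq N}c_k^2\,d\mu_k\lesssim\lambda_k^3,\qquad\int_{4|k|>N}\me\,d\mu_k\lesssim|k|^3 .
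\end{equation}
\end{lemma}

\begin{proof}
Here $|p|\approx N$ and $L=\min(|k|,|q|)$. We have $|p\wedge q|\leq|k|\min(|q|,r)$ and $|\lambda_p^2-\lambda_q^2|\leq2|k|r$. So \eqref{measure} gives $|c_k|\,d\mu_k\lesssim\lambda_k|q|\,d\ell$. By \eqref{Theta}, $c_*\leq3x_*/\lambda_L$. Since $\lambda_k|q|/\lambda_L\leq\la N$, the first bound in \eqref{K1} follows.

Next, $|p|\leq|q|+2r$ implies $\min(|q|,r)^2/r\leq3|q|^2/|p|$. Hence
\begin{equation}\label{master}
(p\wedge q)^2\,d\mu_k\lesssim\lambda_k\lambda_p^2\lambda_q^2\,|q|^2|p|^{-1}\,d\ell .
\end{equation}
If $L=|q|$, this gives $\me\,d\mu_k\lesssim L^3N^2\lambda_N^{-3}\,d\ell\leq L^3N^{-1}\,d\ell$. If $L=|k|$, it gives $\me\,d\mu_k\lesssim L\lambda_L^{-1}N^4\lambda_N^{-2}\,d\ell\leq N^2\,d\ell$. This proves the second bound in \eqref{K1}, and with it the second bound in \eqref{K3}. The bound \eqref{K2} follows from \eqref{master} and \eqref{cstar}.

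Finally, $c_k^2=|c_k||k_x||\Theta|$ and $|c_k|\leq2|k|^2r^2\lambda_p^{-2}\lambda_q^{-2}$. The first formula in \eqref{measure} gives $c_k^2\,d\mu_k\leq|k|^2\lambda_k^2|\Theta|\,d\theta$. When $L=|k|$ this is at most $3\lambda_k^3\,d\theta$.
\end{proof}

From now on we fix
\[
\sigma>3,\qquad\eta:=\tfrac14\min(1,\sigma-3),\qquad w_k:=\la k^{-\sigma},
\]
and allow implicit constants to depend on $\sigma$. Note that $w_p\leq w_q$ and $w_p\lesssim w_k$ when $|q|\leq|p|$. We also define the collision frequency
\[
\nu(k):=\int_{|q|<|p|}|c_k|c_*\,w_q\,d\mu_k .
\]

\begin{lemma}\label{lemint}
(i) For every $k$ with $k_x\neq0$,
\begin{gather}
\int\la N^\eta\,\me\,(w_p+w_q)\,d\mu_k\lesssim1,\label{I1}\\
\int b\,\la q^2w_q\,d\mu_k\lesssim\la k^2,\qquad\int b\,d\mu_k\lesssim|k|^2\la k .\label{I2}
\end{gather}

(ii) For every $q$ with $q_x\neq0$ and every $\phi\geq0$,
\begin{gather}
\int b\,\phi(k)\,d\mu_q\lesssim\lambda_q^{-3}\int_{\Gamma_q\cap\{|k|\geq|q|\}}|k|^5\phi(k)\,d\ell,\label{I3}\\
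\int_{4|k|\leq N}|k|^{-3}\,\me\,d\mu_q\lesssim1 .\label{I4}
\end{gather}

(iii) We have $\nu(k)\lesssim\la k^2$ and $\int_{|k|\leq1}|k|^{-3}\nu(k)\,dk<\infty$.
\end{lemma}

\begin{proof}
If $|q|\leq|p|$, then $|q|^3/|p|\lesssim\la q^{2+\eta}\la N^{-\eta}$. So \eqref{I1} follows from \eqref{K1} and \eqref{dyadic}. On the support of $b$ we have $b\,d\mu_k\lesssim\la k|k|\,d\ell$ and $|q|\leq|k|$, which gives \eqref{I2}. The bounds \eqref{I3} and \eqref{I4} follow from \eqref{K2} and \eqref{K1}, with the names of $k$ and $q$ exchanged.

For (iii), note that $|c_k|c_*\lesssim b+\me$ when $|q|<|p|$, by \eqref{sep} and its permutations. So $\nu\lesssim\la k^2$. For $|k|\leq1$, the contribution of $b$, and that of $\me$ on $\{4|k|>N\}$, are $\lesssim|k|^2$ by \eqref{I2} and \eqref{K3}. The remaining contribution to the integral is at most
\[
\int_{4|k|\leq N}|k|^{-3}\,\me\,w_q\,d\Lambda\lesssim\int w_q\,dq<\infty,
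\]
by \eqref{I4}.
\end{proof}

\subsection{The dissipative and bounded parts}

The integrand in \eqref{WKE} is symmetric in $p$ and $q$. We can therefore integrate over $\{|q|<|p|\}$ and drop the factor $1/2$. This gives
\begin{equation}\label{split}
\cQ(f)=\cD_ff+\cG(f)+f\,\cA f,
\end{equation}
where
\begin{align*}
\cD_gh(k)&:=\int b\,g_q\,(h_p-h_k)\,d\mu_k,\\
\cG(f)(k)&:=\int_{|q|<|p|}(c_k^2-b)\,f_pf_q\,d\mu_k,\\
\cA h(k)&:=\int_{|q|<|p|}\big[(c_kc_p+b)\,h_q+c_kc_q\,h_p\big]\,d\mu_k .
\end{align*}
The symmetry of $b$ gives
\begin{equation}\label{Dsym}
\int\phi\,\cD_gh\,dk=-\frac12\int b\,g_q\,(h_p-h_k)(\phi_p-\phi_k)\,d\Lambda
\end{equation}
whenever the integrals converge absolutely. The other kernels satisfy
\begin{equation}\label{rem}
0\leq c_k^2-b\lesssim\me,\qquad|c_kc_p+b|+|c_kc_q|\lesssim\me\qquad\text{for }|q|<|p| .
\end{equation}
Indeed, if $4|q|\leq N$, then $||c_k|-|c_p||=|c_q|$, so all three are $O(|c_q|c_*)$ and \eqref{sep} applies. Otherwise $b=0$ and $|c_k|c_*\lesssim\me$. By \eqref{I1} we obtain, for $\tau\geq0$,
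\begin{equation}\label{gain}
\|\cA h\|_\eta\lesssim\|h\|_\sigma,\qquad\|\cG(f)+f\cA f\|_{\tau+\eta}\lesssim_\tau\|f\|_\sigma\|f\|_\tau .
\end{equation}

For $n\geq2$ let $B_n:=\{1/n\leq|k|\leq n\}$ and $\chi_n:=\one_{B_n}(k)\one_{B_n}(p)\one_{B_n}(q)$. Inserting $\chi_n$ in the collision integrals defines $\cQ^n,\cD_g^n,\cG^n,\cA^n$, and we set $\cQ^\infty:=\cQ$. The formulas \eqref{split}--\eqref{gain} hold for the truncated operators, uniformly in $n$. For finite $n$ these operators are bounded on $L^\infty$, and their outputs vanish outside $B_n$. For all $n\leq\infty$,
\begin{equation}\label{crude}
|\cQ^n(f)|\lesssim\|f\|_\sigma^2\,w\,\nu .
\end{equation}

\section{A priori estimates for the dissipative part}\label{seclin}

\subsection{Two successive collisions}

We use four standard facts from real algebraic geometry \cite[Chapters 2 and 11]{BCR}.
\begin{itemize}
\item A set defined from semialgebraic data by a first-order formula is semialgebraic.
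\item A semialgebraic function on $[2,\infty)$ grows at most polynomially at infinity.
\item The sets in a semialgebraic family have a bounded number of connected components.
\item Two polynomials of degree at most four on $\R^2$ have at most $16$ nondegenerate common zeros.
\end{itemize}
Let $v:=\nabla\omega$ be the group velocity. It is even, and $\lambda_q^4v(q)$ is a polynomial.

\begin{lemma}\label{lemsub}
There is $M_1\geq1$ with the following property. Let $Y\geq2$, $|k|\leq Y$ and $|k_x|\geq1/Y$, and let $\mathbf t$ be a unit vector. If
\[
\phi(q)=q_x\qquad\text{or}\qquad\phi(q)=\lambda_q^4\,\mathbf t\cdot\big(v(q)-v(k)\big),
\]
then $\ell\big(\{q\in\Gamma_k:|\phi(q)|\leq Y^{-M_1}\}\big)\lesssim1/Y$.
\end{lemma}

\begin{proof}
We first claim that $\phi$ does not vanish identically on $\Gamma_k$. This is clear for $q_x$. If the second function vanished, the invariance of $\Gamma_k$ under $q\mapsto p$ would give $\mathbf t\cdot(v(q)-v(p))=0$ on $\Gamma_k\setminus\{0,-k\}$. But $v(q)-v(p)=\nabla_q\Omega$ is a nonzero normal vector. So $\Gamma_k$ would be everywhere tangent to $\mathbf t$, which is impossible for a closed curve. By analyticity, $\phi$ vanishes identically on no arc.

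Let $m(Y)$ be the minimum of $\max_I|\phi|$ over all admissible $k$ and $\mathbf t$, and all closed arcs $I\subset\Gamma_k$ whose endpoints are at distance at least $1/Y$. Describing $I$ by the polar angles of its endpoints, we minimize a positive continuous function over a compact set. Thus $m(Y)>0$. The function $m$ is nonincreasing and semialgebraic. Hence $m(Y)>Y^{-M_1}$ for all $Y\geq2$, if $M_1$ is large enough.

Each connected component of the sublevel set therefore has diameter at most $1/Y$. By Lemma \ref{lemcurve} it has length $\lesssim1/Y$, and the number of components is bounded.
\end{proof}

For $R\geq2$ and Borel functions $h\geq0$ define
\[
\cT_Rh(k):=\int_{N\leq R}|c_k|c_*\,h_p\,d\mu_k,
\]
with $\cT_Rh(k):=0$ if $k_x=0$. By symmetry, $h_p$ can be replaced by $h_q$. By \eqref{K1} the kernel is $\lesssim Rx_*\,d\ell\lesssim R^2\,d\ell$, so $\cT_R1\lesssim R^3$.

\begin{lemma}\label{lemtwo}
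There are $M\geq6$ and $r_0\in[2,\infty)$ such that
\[
\sup_k\,\cT_R^2h(k)\lesssim R^M\|h\|_{L^{r_0}}\qquad\text{for all }R\geq2 .
\]
\end{lemma}

\begin{proof}
Let $E$ be a Borel set, $Y\geq R$ and $Y_1:=Y^{M_1}$. We may assume $|k|\leq R$. The quantity $\cT_R^2\one_E(k)$ is an integral over pairs of resonant triads $(k,p,q)$ and $(p,p',q')$ with $p'\in E$. We split it into three parts.

\textbf{Case 1: $|p_x|\leq1/Y_1$.} If $|k_x|\leq1/Y$, then $x_*\leq2/Y$ in the first triad. Otherwise Lemma \ref{lemsub} confines $p$ to a set of length $\lesssim1/Y$. In both situations the first kernel has mass $\lesssim R^2/Y$. The contribution is $\lesssim R^5/Y$.

From now on $|p_x|>1/Y_1$, and $\mathbf t$ is a unit tangent vector to $\Gamma_k$ at $p$.

\textbf{Case 2: $\min(|p'|,|q'|)\leq1/Y$, or $\lambda_{q'}^4|\mathbf t\cdot(v(q')-v(p))|\leq Y_1^{-M_1}$.} We apply Lemma \ref{lemsub} to $\Gamma_p$, with $Y_1$ in place of $Y$. It shows that, for fixed $p$, the vector $q'$ lies in a set of length $\lesssim1/Y$. The contribution is again $\lesssim R^5/Y$.

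\textbf{Case 3: the remaining pairs.} The second triad now has $L\geq1/Y_1$, so its coefficients are $\lesssim RY_1$ by \eqref{Theta}. Let $\Omega':=\omega(p)+\omega(p')+\omega(q')$, viewed as a function of $(p,p')\in\Gamma_k\times\R^2$. Its derivative along $\Gamma_k$ is
\[
J=\mathbf t\cdot\big(v(p)-v(q')\big),\qquad|J|\gtrsim R^{-4}Y_1^{-M_1}.
\]
We have $d\mu_p\,d\ell(p)=\delta(\Omega')\,d\ell(p)\,dp'$. By the coarea formula we may integrate first in $p$, which gives a sum of $|J|^{-1}$ over the admissible zeros of $\Omega'(\cdot,p')$ on $\Gamma_k$. These are nondegenerate common zeros of two polynomials of degree at most four, so there are at most $16$ of them. The contribution is $\lesssim Y^{M_2}|E|$, for a fixed exponent $M_2\geq6$.

Altogether $\cT_R^2\one_E\lesssim R^5/Y+Y^{M_2}|E|$. Let $\vartheta:=1/(M_2+1)$. If $0<|E|\leq1$ we take $Y=R|E|^{-\vartheta}$, and if $|E|=0$ we let $Y\to\infty$. If $|E|>1$ we use $\cT_R^21\lesssim R^6$. This gives
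\[
\cT_R^2\one_E\lesssim R^{M_2}\min(1,|E|^\vartheta).
\]
With $M:=M_2$ and $r_0:=2/\vartheta$, the layer-cake formula and Chebyshev's inequality give
\[
\cT_R^2h\lesssim R^M\int_0^\infty\min\big(1,\|h\|_{L^{r_0}}^2y^{-2}\big)\,dy=2R^M\|h\|_{L^{r_0}}.\qedhere
\]
\end{proof}

\subsection{Weighted energy estimates and pointwise bounds}

\begin{proposition}\label{proplin}
Let $n<\infty$ and $g\in C([0,T];L^\infty)$, with $0\leq g\leq Aw$ and $AT\leq T_0$. The evolution $\partial_th=\cD^n_{g(t)}h$ preserves nonnegativity. For $0<\epsilon<\tau$ it satisfies
\begin{equation}\label{linear}
\sup_{t\in[0,T]}\|h(t)\|_{\tau-\epsilon}\leq C\|h(0)\|_\tau,
\end{equation}
where $C$ depends only on $\sigma,\tau,\epsilon,T_0$.
\end{proposition}

\begin{proof}
The operator $\cD_g^n$ is a bounded multiplication operator plus a bounded operator with nonnegative kernel, so nonnegativity is preserved. By comparison and a rescaling of time, we may assume $A=1$ and $0\leq h(0)\leq\la k^{-\tau}$. By convexity,
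\begin{equation}\label{convex}
\partial_th^j\leq\cD_g^nh^j\qquad\text{for every real }j\geq1 .
\end{equation}
Let $\tau':=\tau-\epsilon/2$, and fix $j\geq1$ so large that $M/j\leq\epsilon/2$ and $jr_0\epsilon>4$.

\textbf{Step 1: the $L^{jr_0}$ energy.} Let $\phi:=h^{jr_0/2}$ and $W:=\la k^{\tau'jr_0/2}$. Then $\int W^2\phi(0)^2\,dk\lesssim1$. We use \eqref{convex}, \eqref{Dsym}, and the identity
\[
(\phi_p-\phi_k)(W_p^2\phi_p-W_k^2\phi_k)=(W_p\phi_p-W_k\phi_k)^2-(W_p-W_k)^2\phi_p\phi_k .
\]
They give
\[
\frac d{dt}\int W^2\phi^2\,dk\leq\int\chi_nb\,g_q\,(W_p-W_k)^2\phi_p\phi_k\,d\Lambda .
\]
On the support of $b$ we have $W_p\approx W_k$ and $|W_p-W_k|\lesssim W_k|q|/\la k$. By symmetry and \eqref{I2}, the right-hand side is therefore bounded by a multiple of
\[
\int b\,w_q\,|q|^2\la k^{-2}\,W_k^2\phi_k^2\,d\Lambda\lesssim\int W^2\phi^2\,dk .
\]
Gronwall's inequality shows that
\begin{equation}\label{Lr}
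\sup_{t\in[0,T]}\big\|\la k^{\tau'j}h(t)^j\big\|_{L^{r_0}}\lesssim1 .
\end{equation}

\textbf{Step 2: the pointwise bound.} Dropping the loss term in \eqref{convex}, we have
\[
h(t,k)^j\leq h(0,k)^j+\int_0^t\!\!\int b\,h(t',p)^j\,d\mu_k\,dt' .
\]
We insert this inequality once into its own right-hand side. On the support of $b$ we have $b\leq|c_k|c_*$ and $\frac34|k|\leq|p|\leq\frac43|k|$. So, with $R:=2\la k$ and $h_\sharp:=h\one_{\{|\cdot|\geq|k|/2\}}$,
\[
h(t,k)^j\leq h(0,k)^j+T\,\cT_R\big[h_\sharp(0)^j\big](k)+T^2\sup_{t'\leq T}\cT_R^2\big[h_\sharp(t')^j\big](k)
\]
for a.e. $k$. By Lemma \ref{lemtwo} and \eqref{Lr}, the right-hand side is $\lesssim\la k^{M-\tau'j}$. Taking the $j$-th root proves \eqref{linear}.
\end{proof}

\section{Energy estimates for differences}\label{secdiff}

The next proposition gives uniqueness, stability, and convergence of the truncations.

\begin{proposition}\label{propdiff}
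Let $2\leq n<\infty$ and $n_1,n_2\in[n,\infty]$. Assume that $f$ and $\wt f$ solve $\partial_tf=\cQ^{n_1}(f)$ and $\partial_t\wt f=\cQ^{n_2}(\wt f)$ on $[0,T]$, in the integral sense, and that $0\leq f,\wt f\leq Aw$. Then
\begin{equation}\label{diff}
\sup_{t\in[0,T]}\|f(t)-\wt f(t)\|_{L^2(B_n)}^2\leq C\int_{B_n}\lambda_k^{-3}\big(f_0^{1/2}-\wt f_0^{\,1/2}\big)^2\,dk+C\varepsilon_n .
\end{equation}
Here $C$ depends only on $\sigma,A,T$, while $\varepsilon_n$ depends only on $\sigma,n$ and tends to zero as $n\to\infty$.
\end{proposition}

\begin{proof}
Replacing $f$ by $A^{-1}f(A^{-1}t)$, and similarly for $\wt f$, we may assume $A=1$. Let $\nu_n$ be the part of the integral $\nu$ on which $\chi_n=0$. Then
\begin{equation}\label{error}
\cQ^{n_1}(f)-\cQ^n(f)=G_0+f\gamma_0,\qquad0\leq G_0\lesssim w\nu_n,\qquad|\gamma_0|\lesssim\nu_n,
\end{equation}
and the same holds for $\wt f$. We set $\varepsilon_n:=\int\lambda_k^{-3}w\nu_n\,dk$. It tends to zero by Lemma \ref{lemint}(iii) and dominated convergence.

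In the rest of the proof, integrals in $k$ are over $B_n$, collision integrals contain the factor $\chi_n$, and we omit the superscript $n$. We write
\begin{gather*}
h:=f-\wt f,\qquad\bar f:=(f+\wt f)/2,\qquad u:=f^{1/2},\qquad\wt u:=\wt f^{\,1/2},\\
\zeta:=u-\wt u,\qquad H:=\zeta^2,\qquad m_j(k):=\lambda_k^{-3}\la k^{-j\eta}\quad(j=0,1,2).
\end{gather*}
The energy and the dissipation are
\[
\cH:=\int m_2H\,dk,\qquad\sD:=\int b\,\bar f_q\,(h_p-h_k)^2\,d\Lambda .
\]
Since $h^2\leq4\bar fH$ and $\bar f\leq w\leq m_2$, we have $\|h\|_{L^2}^2\leq4\cH$.

\textbf{Step 1: the feedback on the shortest wave vector.} We claim that
\begin{equation}\label{feedback}
\int m_0\,\bar f\,|\cA h|^2\,dk\lesssim\sD+\cH .
\end{equation}
Where $4|k|\leq N$, the integrand of $\cA h(k)$ equals $c_kc_q(h_p-h_q)-c_k^2h_q$, and $c_k^2\lesssim\me$. Elsewhere it is $\lesssim\me(|h_p|+|h_q|)$. The Cauchy--Schwarz inequality and \eqref{K3} give
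\[
|\cA h(k)|^2\lesssim\lambda_k^3\int_{4|k|\leq N}c_*^2\,(h_p-h_q)^2\,d\mu_k+\lambda_k^3\int\me\,(h_p^2+h_q^2)\,d\mu_k .
\]
Multiply by $m_0\bar f$ and integrate. After exchanging the names of $k$ and $q$, the first term is $\lesssim\sD$ by \eqref{sep}. The second is $\lesssim\int\me\,w_kh_q^2\,d\Lambda\lesssim\|h\|_{L^2}^2$, by \eqref{I1} with $q$ fixed.

\textbf{Step 2: the $L^2$ energy.} By \eqref{split} and \eqref{error},
\[
\partial_th=\cD_{\bar f}h+\cD_h\bar f+\big(\cG(f)-\cG(\wt f)\big)+h\,\cA\bar f+\bar f\,\cA h+O(w\nu_n).
\]
We pair this with $h$. By \eqref{Dsym}, the first term gives $-\sD/2$. For the second we use \eqref{Dsym} and $|h_q|\leq2\bar f_q^{1/2}|\zeta_q|$:
\[
\Big|\int h\,\cD_h\bar f\,dk\Big|\lesssim\sD^{1/2}\Big(\int b\,w_k^2H_q\,d\Lambda\Big)^{1/2}\lesssim\sD^{1/2}\cH^{1/2}.
\]
The last inequality holds because, by \eqref{I3} and \eqref{dyadic},
\[
\int b\,w_k^2\,d\mu_q\lesssim\lambda_q^{-3}\la q^{6-2\sigma}\leq m_2(q).
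\]
The third term is $\lesssim\int\me\,|h_k||h_p|w_q\,d\Lambda\lesssim\|h\|_{L^2}^2$, by \eqref{rem} and \eqref{I1}. The fourth is $\lesssim\|h\|_{L^2}^2$ by \eqref{gain}. Since $\bar f\leq m_0$, the fifth is $\lesssim\|h\|_{L^2}(\sD+\cH)^{1/2}$ by \eqref{feedback}. The error contributes $O(\varepsilon_n)$, because $|h|\leq m_0$. Absorbing a small multiple of $\sD$ and integrating in time, we obtain
\begin{equation}\label{L2}
\int_0^t\sD\,dt'\lesssim\cH(0)+\int_0^t\cH\,dt'+\varepsilon_n .
\end{equation}

\textbf{Step 3: a pointwise inequality for $H$.} For a.e. $k$ we can write $\partial_tf=G+\gamma f$, with
\[
G=\int_{|q|<|p|}c_k^2f_pf_q\,d\mu_k+G_0\geq0,\qquad\gamma=-\int b\,f_q\,d\mu_k+\cA f+\gamma_0 .
\]
The function $f\exp(-\int_0^t\gamma)$ is Lipschitz and nondecreasing in $t$, so $u$ is absolutely continuous. Where $u>0$ we have $2\partial_tu=G/u+\gamma u$. At almost every time at which $u=0$, both $\partial_tu$ and $G$ vanish. The same holds for $\wt u$, with coefficients $\wt G,\wt\gamma$. Hence $2\partial_t(u\wt u)\geq2(G\wt G)^{1/2}+(\gamma+\wt\gamma)u\wt u$, that is,
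\[
\partial_tH\leq G+\wt G-2(G\wt G)^{1/2}+\zeta\,(u\gamma-\wt u\wt\gamma).
\]
By the Cauchy--Schwarz inequality and \eqref{error},
\[
G+\wt G-2(G\wt G)^{1/2}\leq\int_{|q|<|p|}c_k^2\,(u_pu_q-\wt u_p\wt u_q)^2\,d\mu_k+Cw\nu_n .
\]
We write $c_k^2=b+(c_k^2-b)$ and collect the terms that contain $b$. Expanding both sides, one checks that
\begin{equation}\label{identity}
\begin{split}
&(u_pu_q-\wt u_p\wt u_q)^2-\zeta_k(u_kf_q-\wt u_k\wt f_q)\\
&\qquad=u_q\wt u_q\,(H_p-H_k)+\zeta_qu_q\,(h_p-h_k)+H_q\,(\wt f_p-\wt f_k+u_k\wt u_k).
\end{split}
\end{equation}
Also $\zeta(u\,\cA f-\wt u\,\cA\wt f)=H\,\cA f+\zeta\wt u\,\cA h$. Using \eqref{rem}, we conclude that
\begin{equation}\label{Hineq}
\partial_tH\leq\cD_{u\wt u}H+CS,\qquad S:=S_1+S_2+S_3+S_4+w\nu_n,
\end{equation}
where
\begin{align*}
S_1&:=\int b\,|\zeta_q|u_q\,|h_p-h_k|\,d\mu_k,&S_2&:=w_k\int b\,H_q\,d\mu_k,\\
S_3&:=\int\me\,w_pH_q\,d\mu_k,&S_4&:=H|\cA f|+|\zeta|\wt u\,|\cA h| .
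\end{align*}

\textbf{Step 4: the source terms.} We show that
\begin{equation}\label{source}
\int m_1S\,dk\lesssim\sD+\cH+\varepsilon_n .
\end{equation}
The weight on the left is stronger than the weight in $\cH$, and this is needed in Step 5.

The contribution of $S_1$ from $|k|\geq1$ is $\lesssim\sD+\int_{|k|\geq1}b\,m_1(k)^2H_q\,d\Lambda$. By \eqref{I3} and \eqref{dyadic},
\[
\int_{|k|\geq1}b\,m_1(k)^2\,d\mu_q\lesssim\lambda_q^{-3}\int_{\Gamma_q\cap\{|k|\geq|q|\}}\la k^{-1-2\eta}\,d\ell\lesssim m_2(q),
\]
so it is $\lesssim\sD+\cH$. For $|k|\leq1$ we use $|h|\leq2|\zeta|$ and $u\leq1$ instead, and obtain the bound
\begin{equation}\label{low}
\int_{|k|\leq1}\lambda_k^{-3}\,b\,(H_k+H_p+H_q)\,d\Lambda\lesssim\cH .
\end{equation}
Here the first two terms are estimated by \eqref{I2} and $\lambda_p\approx\lambda_k$, and the third by \eqref{I3}.

For $S_2$, \eqref{I3} and \eqref{dyadic} give
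\[
\int b\,m_1(k)w_k\,d\mu_q\lesssim\lambda_q^{-3}\la q^{3-\sigma-\eta}\leq m_2(q).
\]

For $S_3$ it suffices to show that $\int\me\,m_1(k)w_p\,d\mu_q\lesssim m_2(q)$. Where $4|k|>N$ we have $m_1(k)\lesssim m_1(q)$, and \eqref{I1} gains the factor $\la q^{-\eta}$. Where $4|k|\leq N$ we have $w_p\approx w_q\leq m_2(q)$ and $m_1(k)\leq|k|^{-3}$, so \eqref{I4} applies.

For $S_4$, \eqref{gain} gives $m_1|\cA f|\lesssim m_2$. Since $m_1^2=m_0m_2$, the bound \eqref{feedback} gives
\[
\int m_1|\zeta|\wt u\,|\cA h|\,dk\lesssim\cH^{1/2}(\sD+\cH)^{1/2}.
\]
This proves \eqref{source}.

\textbf{Step 5: conclusion.} By \eqref{crude}, $f$ and $\wt f$ are Lipschitz in time with values in $L^\infty$. So $u\wt u$ is continuous with values in $L^\infty$, and $0\leq u\wt u\leq w$. Fix $t_1\leq T$ and solve the backward equation
\[
\partial_tm+\cD_{u\wt u}m=0,\qquad m(t_1)=\la k^{-3-2\eta}.
\]
Proposition \ref{proplin}, with time reversed, gives $0\leq m\lesssim\la k^{-3-\eta}\leq m_1$ on $[0,t_1]$. By \eqref{Hineq} and \eqref{Dsym}, $\frac d{dt}\int mH\,dk\lesssim\int m_1S\,dk$. Moreover, \eqref{Hineq} and \eqref{low} give
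\[
\frac d{dt}\int_{|k|\leq1}m_0H\,dk\lesssim\cH+\int m_1S\,dk .
\]
We have $m_2\lesssim\la k^{-3-2\eta}+m_0\one_{\{|k|\leq1\}}$. Integrating the last two differential inequalities and using \eqref{source} and \eqref{L2}, we obtain
\[
\cH(t_1)\lesssim\int m_0H(0)\,dk+\int_0^{t_1}\cH\,dt+\varepsilon_n .
\]
Gronwall's inequality and $\|h\|_{L^2}^2\leq4\cH$ give \eqref{diff}.
\end{proof}

\section{Proofs of Theorems \ref{Main1} and \ref{Main2}}\label{secproofs}

\subsection{Proof of Theorem \ref{Main1}}

We take $\sigma:=(3+s_0)/2$.

\textbf{Step 1: the truncated equation.} For finite $n$, the equation $\partial_tf^n=\cQ^n(f^n)$ with $f^n(0)=f_0$ is an ODE with a bounded quadratic nonlinearity, in $X_\tau$ for every $\tau\in[0,s)$. Its local solution is nonnegative. To see this, replace $f_pf_q$ in the gain term by the product of the positive parts. The solution of the modified ODE satisfies $\partial_tf\geq\gamma f$ with $\gamma$ bounded, so it is nonnegative and solves the original ODE.

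Let $U(t,t')$ be the propagator of $\cD^n_{f^n}$. By \eqref{split},
\begin{equation}\label{duhamel}
f^n(t)=U(t,0)f_0+\int_0^tU(t,t')\big[\cG^n(f^n)+f^n\cA^nf^n\big](t')\,dt' .
\end{equation}
Let $C_0\geq1$ bound the constants in Proposition \ref{proplin} for $T_0=1$ and for the two pairs $(\tau,\epsilon)=(s_0,s_0-\sigma)$ and $(\sigma+\eta,\eta)$. As long as $\|f^n\|_\sigma\leq2C_0A$ and $t\leq(2C_0A)^{-1}$, the formulas \eqref{duhamel} and \eqref{gain} give
\[
\|f^n(t)\|_\sigma\leq C_0A+CA^2t .
\]
By a continuity argument, $f^n$ exists on $[0,T]$, with $T=c/A$, and $\|f^n(t)\|_\sigma\leq2C_0A$ there. The constant $c$ is independent of $n$. For $0<\tau<\tau'<s$ the same formulas give
\[
\|f^n(t)\|_\tau\lesssim\|f_0\|_{\tau'}+A\int_0^t\|f^n(t')\|_\tau\,dt' .
\]
Hence $f^n$ satisfies \eqref{tame}, uniformly in $n$.

\textbf{Step 2: existence and uniqueness.} For $n_1,n_2\geq n$, Proposition \ref{propdiff} gives
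\[
\sup_{t\in[0,T]}\|f^{n_1}(t)-f^{n_2}(t)\|_{L^2}^2\lesssim\varepsilon_n+\int_{\R^2\setminus B_n}w^2\,dk\longrightarrow0 .
\]
So $f^n$ converges in $C([0,T];L^2)$ to a nonnegative function $f$, which satisfies \eqref{tame}.

Convergence almost everywhere in $k$ implies convergence $\Lambda$-almost everywhere. The collision integrands are dominated by a multiple of $|c_k|c_*w_q$ on $\{|q|<|p|\}$, and $\nu$ is locally bounded. Passing to subsequences and using dominated convergence, we find that $\cQ^n(f^n(t))\to\cQ(f(t))$ in $L^1_{\rm loc}$ for each $t$. With \eqref{crude}, this shows that $f$ is a strong solution. By \eqref{crude} it is Lipschitz in time with values in $L^\infty$. Interpolation with \eqref{tame} gives $f\in C([0,T];X_{s-})$.

Any two strong solutions are bounded in a common space $X_{\sigma'}$ with $\sigma'>3$. We apply Proposition \ref{propdiff} with this exponent and $n_1=n_2=\infty$, and let $n\to\infty$. This proves uniqueness on any time interval. The same limit proves \eqref{stab}.

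\textbf{Step 3: continuity of the flow.} Let $f_0^j\to f_0$ in $\mathcal B$, and let $h^j$ be the difference of the corresponding solutions. The integral in \eqref{diff} is at most $n^3\|f_0^j-f_0\|_{L^1}$. Letting $j\to\infty$ and then $n\to\infty$, we see that $h^j\to0$ in $C([0,T];L^2)$. Since $h^j$ is uniformly bounded, it also tends to zero in $C([0,T];L^{r_0})$.

Let $|k|\leq R_0$ and $R\geq4R_0\geq4$. On the triads with $N>R$ we have $|c_k|c_*\lesssim\me$, so they contribute $O(R^{-\eta})$ to each collision integral, by \eqref{I1}. Hence
\[
|\partial_th^j(k)|\lesssim\nu(k)|h^j(k)|+\cT_R|h^j|(k)+R^{-\eta},
\]
and Gronwall's inequality gives
\[
|h^j(t,k)|\leq C(R_0)\Big(\|h^j(0)\|_{L^\infty}+R^{-\eta}+\int_0^t\cT_R|h^j(t')|(k)\,dt'\Big).
\]
Inside $\cT_R$ we use the same inequality, with $(R_0,R)$ replaced by $(R,R')$ and $R'\geq4R$. We have $\cT_R\cT_{R'}|h^j|\leq\cT_{R'}^2|h^j|$, which tends to zero uniformly by Lemma \ref{lemtwo}. Therefore
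\[
\limsup_{j\to\infty}\,\sup_{t\in[0,T]}\|h^j(t)\|_{L^\infty(|k|\leq R_0)}\leq C(R_0)R^{-\eta}+C(R_0,R)(R')^{-\eta}.
\]
Letting $R'\to\infty$ and then $R\to\infty$ shows that $h^j\to0$ locally uniformly. Together with \eqref{tame}, this gives convergence in $C([0,T];X_{s-})$.

\textbf{Step 4: conservation laws.} By \eqref{Theta},
\[
\int\cQ^n(f^n)\frac{\Phi(k)}{k_x}\,dk=\frac12\int\chi_n\Theta^2\,\Phi(k)\big(k_xf^n_pf^n_q+p_xf^n_qf^n_k+q_xf^n_kf^n_p\big)\,d\Lambda .
\]
All factors other than $\Phi(k)$ are invariant under permutations, so the integral vanishes. Thus (iii) holds for $f^n$. We have $|f^n(t)-f_0|\lesssim w$ everywhere, and $|f^n(t)-f_0|\lesssim\nu$ by \eqref{crude}. We use the first bound for $|k|\geq1$, and the second with Lemma \ref{lemint}(iii) for $|k|\leq1$. Dominated convergence then gives (iii) for $f$. \qed

\medskip
By uniqueness, every strong solution agrees on short time intervals with one constructed above. In particular, all strong solutions conserve enstrophy.

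\subsection{Proof of Theorem \ref{Main2}}

Let
\[
\gamma[h](k):=\int c_kc_p\,h_q\,d\mu_k .
\]
Dropping the gain term in \eqref{WKE} shows that every bounded solution satisfies
\begin{equation}\label{growth}
\partial_tf\geq f\,\gamma[f].
\end{equation}

\textbf{Step 1: an unstable triad.} Suppose first that $F=0$, and let $a_0:=(\sqrt3/8)^{1/2}<1/2$. By \eqref{Psi}, applied to the curve $\Gamma_{(1,0)}$ at $\theta=\pi/4$, the triad
\[
q^0=(1,0),\qquad k^0=(-\tfrac12+a_0,\,a_0),\qquad p^0=(-\tfrac12-a_0,\,-a_0)
\]
is resonant. It is not collinear and $|k^0|\neq|p^0|$, so $c_q\neq0$ and $\Theta\neq0$. Hence $c_kc_p=\Theta^2k^0_xp^0_x>0$.

Now let $F\in\{0,1\}$ and $\bar k:=Kk^0$, with $K$ large. Dividing all wave vectors by $K$ replaces $F$ by $F/K^2$, preserves the coefficients \eqref{coef}, and divides $\mu_k$ by $K^3$. By \eqref{Psi} and \eqref{measure}, the curve $\Gamma_{k^0}$ and its measure depend continuously on the parameter $F/K^2$ near $q^0$. So there is a closed arc $I\subset\Gamma_{\bar k}\cap\{|q|\leq2K\}$ such that
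\[
\int_Ic_kc_p\,d\mu_{\bar k}\geq c_0K^3,
\]
with $c_0>0$ independent of $K$. Let $a:=\epsilon\la{3K}^{-s}$ and $\gamma_*:=ac_0K^3$. Since $s<3$, we can fix $K$ so large that
\begin{equation}\label{choice}
a\exp(\epsilon\gamma_*/2)>1/\epsilon .
\end{equation}

\textbf{Step 2: the data.} The set $E:=I\cup(-I)\cup\{\bar k,-\bar k\}$ is compact and has measure zero. Choose even functions $\varphi_j\in C_c^\infty$ with $0\leq\varphi_j\leq1$, equal to one near $E$ and supported within distance $1/j$ of $E$. Let $f_0^j:=a\varphi_j$. Then $\|f_0^j\|_s\leq\epsilon$ and $\|f_0^j\|_{L^1}\to0$.

The analytic closed curves $\Gamma_{\bar k}$ and $-\Gamma_{\bar k}$ have different centers, so they meet in a finite set. Thus $E\cap\Gamma_{\bar k}$ differs from $I$ by finitely many points. By dominated convergence, $\lim_j\gamma[f_0^j](\bar k)\geq\gamma_*$. The function $\gamma[f_0^j]$ is continuous near $\bar k$, by Lemma \ref{lemcurve} and \eqref{K1}. Let $V$ be a fixed small closed disc centered at $\bar k$ and disjoint from the zonal axis. For large $j$ there is then a disc $V_j\subset V$ on which
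\begin{equation}\label{seed}
f_0^j=a,\qquad\gamma[f_0^j]\geq\tfrac34\gamma_* .
\end{equation}

\textbf{Step 3: the growth rate persists.} Suppose that every $f_0^j$ has a bounded solution $f^j$ satisfying \eqref{noinfl}. Interpolating the two bounds gives $\sup_t\|f^j(t)\|_{L^{r_0}}\to0$. We claim that
\begin{equation}\label{persist}
\sup_{t\in[0,\epsilon]}\big\|\gamma[f^j(t)-f_0^j]\big\|_{L^\infty(V)}\longrightarrow0 .
\end{equation}

For $k\in V$ the curves $\Gamma_k$ lie in a fixed disc, and $|c_kc_p|\,d\mu_k\lesssim_Kd\ell$. Let $Y$ be large. By Lemma \ref{lemsub}, the part of $\Gamma_k$ on which $|q_x|\leq Y^{-M_1}$ contributes at most $C(K)/(\epsilon Y)$ to \eqref{persist}. The remaining points $q$ lie in a compact set disjoint from the zonal axis. By Lemma \ref{lemcurve}, all resonant triads containing such a point have $N\leq R$, for some $R=R(K,Y)$. Hence
\[
|f^j(t,q)-f_0^j(q)|\leq\frac2\epsilon\int_0^t\cT_Rf^j(t')(q)\,dt' .
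\]
Therefore, for a.e. $k\in V$,
\[
\big|\gamma[f^j(t)-f_0^j](k)\big|\leq\frac{C(K)}{\epsilon Y}+2\sup_{t'\leq\epsilon}\cT_R^2f^j(t')(k).
\]
By Lemma \ref{lemtwo}, the last term tends to zero uniformly as $j\to\infty$. Letting $Y\to\infty$ proves \eqref{persist}.

For large $j$, \eqref{seed} and \eqref{persist} give $\gamma[f^j]\geq\gamma_*/2$ on $[0,\epsilon]\times V_j$. By \eqref{growth} and \eqref{choice}, $f^j(\epsilon,k)>1/\epsilon$ for a.e. $k\in V_j$. Since $f^j$ is continuous in time for a.e. $k$, this contradicts \eqref{noinfl}. So one of the data $f_0^j$ has the required property. \qed

\appendix

\section{Formal derivation of the kinetic equation}\label{secderiv}

This standard computation fixes our normalization. It is formal and is not used in the proofs. Let $Z_k$ be the Fourier coefficients of $(\Delta-F)\psi$ on a large torus. Since $\psi$ is real, \eqref{CHM} with $\beta=1$ becomes
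\[
\partial_tZ_k=i\omega(k)Z_k-\frac12\sum_{k+p+q=0}c_k\,\overline{Z_p}\,\overline{Z_q}.
\]
For a spatially homogeneous random solution let $f_k:=\mathbb E|Z_k|^2$ and $M_{kpq}:=\mathbb E[Z_kZ_pZ_q]$. Replacing fourth moments by their Gaussian values gives
\[
\partial_tf_k=-\sum_{k+p+q=0}c_k\operatorname{Re}M_{kpq},\qquad
(\partial_t-i\Omega)M_{kpq}=-\big(c_kf_pf_q+c_pf_qf_k+c_qf_kf_p\big).
\]
We integrate the second equation from zero data, with $f$ frozen, and use $\sin(t\Omega)/\Omega\to\pi\delta(\Omega)$ as $t\to\infty$. Replacing sums by integrals gives \eqref{WKE}, up to a positive constant that is absorbed in the time variable.

\end{document}
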